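\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newcommand{\dd}{\partial}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\slope}{\operatorname{slope}}
\newcommand{\Rate}{\operatorname{Rate}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\BZ}{{\mathbb Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Main Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{theorem}

\begin{document}

\title[Maximal shifts of residue fields]
{Maximal shifts of residue fields over \\ commutative graded algebras}
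\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $t_i$ be the largest degree of a minimal $i$th syzygy of $k$ over a
singular standard graded commutative $k$-algebra $R$, and set
$\sigma=\sup t_i/i$. We prove that $\sigma i-t_i$ is bounded and has lower
limit $0$. In particular $t_i/i$ converges to $\sigma$, which answers a
question of Limbu, \c{S}ega, and Vraciu. We deduce that Backelin's rate
of $R$ is always attained, hence rational, and we bound the step at which
it is attained.
\end{abstract}

\maketitle

Let $k$ be a field, $R$ a standard graded commutative $k$-algebra, and
$S$ the symmetric algebra on $R_1$. We assume throughout that $R\ne S$.
For a finitely generated graded module $M$ over $Q=R$ or $Q=S$ one sets
\[
t_i^Q(M)=\sup\{j\in\BZ\mid\Tor_i^Q(M,k)_j\ne0\}
\quad\text{and}\quad
\reg_QM=\sup_{i\ge0}\{t_i^Q(M)-i\}\,.
\]
This paper is about the infinite sequence of \emph{maximal shifts}
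$t_i=t_i^R(k)$. Two real numbers are used to measure its growth:
\[
\Rate R=\sup_{i\ge2}\left\{\frac{t_i-1}{i-1}\right\}
\quad\text{and}\quad
\slope_Rk=\sup_{i\ge1}\left\{\frac{t_i}{i}\right\}\,.
\]
Backelin \cite{Ba2} introduced the first one to decide which Veronese
subrings of $R$ are Koszul. For the second one we follow the notation of
Avramov, Conca, and Iyengar \cite{ACI}; in \cite{LSV} it is called the
\emph{slant} of $R$. Both numbers are finite, and each is equal to $1$
precisely when $R$ is Koszul. When $R$ is not Koszul, Avramov and Peeva
\cite{AP} proved that $t_i-i$ is unbounded.

A supremum need not be attained, and it need not reflect the tail of a
sequence. Limbu, \c{S}ega, and Vraciu \cite[\S1]{LSV} ask whether these
two suprema describe the asymptotic behavior of the maximal shifts. We
show that the slope always does, up to a bounded error, while the rate
does so only for Koszul algebras.

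\begin{mtheorem}
With $r=\reg_SR$ and $\sigma=\slope_Rk$ the following hold.
\begin{enumerate}[\rm(1)]
\item
$\sigma\cdot(i+1)-r\le t_i\le\sigma\cdot i$ for all $i\ge0$; in
particular, $\lim_{i\to\infty}t_i/i=\sigma$.
\item
$\liminf_{i\to\infty}(\sigma i-t_i)=0$.
\item
$\Rate R$ is rational. If $t_a>a$ for some $a$, that is, if $R$ is not
Koszul, then
\[
\sigma<\Rate R=\frac{t_i-1}{i-1}
\quad\text{for some $i$ with}\quad 2\le i\le(4ra)!\,.
\]
\item
There exists $p\ge1$ with $t_{i+p}=t_i+t_p$ for all $i\gg0$ if and only
if $\sigma$ is rational. This is the case when $r\le3$, and also when
the graded Poincar\'e series of $k$ is a rational function.
\end{enumerate}
\end{mtheorem}

The closest earlier results are those of \cite{LSV}. There the limit
in (1) and the additivity in (4) are obtained for Golod rings, and for
images of quadratic complete intersections under Golod homomorphisms.
The two suprema are shown there to be attained for Poincar\'e series of
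certain special forms, for instance when $R_3=0$. The inequality in (3)
is proved there on the assumption that the slope is attained.
Parts (1), (2), and (3) above need no hypothesis on $R$ or on $k$.
We do not know whether $\sigma$ is always rational, so part (4) leaves
additivity open in general; see Question \ref{q:rational}.

Our method comes from \cite[\S3]{ACI}. The variables of a minimal model of
$R$ correspond to variables in the resolution of $k$. A linear bound on
the internal degrees of the variables passes to all monomials, and a
monomial can meet the bound only if each of its factors does.
In \cite{ACI} this argument is applied once, to bound a resolution of $R$
in terms of $\Rate R$. We apply it repeatedly, to the quotients of the
model by its variables of low homological degree. If all variables
stayed a fixed distance below the line of slope $\sigma$, then the
homology of these quotients would move ever further from that line,
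and (1) rules this out.

The quotients are studied in Section \ref{sec:models}. Part (1) is
proved in Section \ref{sec:reg}. The iteration, which is the main step,
is carried out in Section \ref{sec:descent}. Section
\ref{sec:rational} deals with rationality, and the proof of the theorem
is assembled in Section \ref{sec:main}.

The symbols $t_i$, $r$, and $\sigma$ keep their meaning throughout. We
write $|y|$ for the homological degree of a bihomogeneous element $y$
and $\deg(y)$ for its internal degree. The words \emph{even} and
\emph{odd} refer to $|y|$.

\section{Variables of minimal models}
\label{sec:models}

In this section we compare the degrees of the variables in two DG algebra
resolutions. We start with notation and standard facts.

\begin{chunk}
\label{ch:excess}
The \emph{slope} of a bihomogeneous element $y$ with $|y|>0$ is the
number $\deg(y)/|y|$. For a real number $\tau$ we define the
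\emph{excess} of $y$, and that of a bigraded vector space $V$, by
\[
e_\tau(y)=\deg(y)-\tau|y|
\quad\text{and}\quad
e_\tau(V)=\sup\{j-\tau i\mid V_{i,j}\ne0\}\,.
\]
We write $V\preccurlyeq W$ if $\rank_kV_{i,j}\le\rank_kW_{i,j}$ holds
for all $(i,j)$.
\end{chunk}

\begin{chunk}
\label{ch:closure}
Let $F=R\langle Z\rangle$ be an acyclic closure of $k$. Here
$Z=\bigsqcup_{n\ge1}Z_n$, and $Z_n$ is a finite set of variables of
homological degree $n$. Odd variables are exterior and even ones carry
divided powers. The subalgebra $K=R\langle Z_1\rangle$ is the Koszul
complex on a basis of $R_1$. By a theorem of Gulliksen and Schoeller
$F$ is a minimal resolution of $k$, see \cite[6.3.5]{Av}, so
\[
\Tor^R(k,k)\cong k\langle Z\rangle\,.
\]
This space has a basis of monomials $z_1^{(d_1)}\cdots z_m^{(d_m)}$, with
$d_h=1$ when $z_h$ is odd. Thus $t_i$ is the largest internal degree of
a monomial of homological degree $i$. The excess of a monomial is the sum
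of the excesses of its factors, counted with multiplicity. Consequently,
$\sigma$ is the supremum of the slopes of the variables.

Every variable has slope at least $1$, and those in $Z_1$ have slope $1$.
As $R\ne S$, the sets $Z_1$ and $Z_2$ are not empty. For all $i\ge0$ one has
\begin{align}
\label{eq:even}
t_{i+|z|}&\ge t_i+\deg(z)\quad\text{for each even $z\in Z$}\,;\\
\label{eq:increase}
t_{i+1}&\ge t_i+1\,.
\end{align}
To see this, take a monomial of bidegree $(i,t_i)$. For \eqref{eq:even},
raise the exponent of $z$ by one. For \eqref{eq:increase}, insert a
variable from $Z_1$ if the monomial contains none. Otherwise, delete one
such variable and raise the exponent of a variable from $Z_2$.
\end{chunk}

\begin{chunk}
\label{ch:model}
Let $S[X]$ be a minimal model of $R$ over $S$, and set
$A=k\otimes_SS[X]=k[X]$. Here $X=\bigsqcup_{n\ge1}X_n$, odd variables are
exterior, and even ones are polynomial. We use the following
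properties; see \cite[\S7.2]{Av}, and \cite[\S3]{ACI} for the graded case.
\begin{enumerate}[\quad\rm(a)]
\item
$\HH(A)\cong\Tor^S(R,k)$. In particular, $\HH(A)$ has finite rank and
$e_1(\HH(A))=r$.
\item
For each $x\in X$ the element $\dd(x)$ of $A$ is a linear combination of
products of at least two variables.
\item
For each $n\ge1$ there is a bijection $X_n\to Z_{n+1}$, written
$x\mapsto x'$, with $\deg(x')=\deg(x)$.
\end{enumerate}
From (c) one gets
\begin{equation}
\label{eq:prime}
e_\tau(x')=e_\tau(x)-\tau\,.
\end{equation}
\end{chunk}

\begin{chunk}
\label{ch:closed}
We call a subset $Y$ of $X$ \emph{closed} if $\dd(Y)\subseteq k[Y]$.
In that case $Y$ generates a DG ideal of $A$, and we let $A/Y$ denote the
quotient. Its underlying algebra is $k[X\smallsetminus Y]$, and
$\HH_0(A/Y)=k$. Unions of closed sets are closed, and the set $X_{<n}$
is closed for each $n\ge1$.

Suppose that $Y$ is closed and contains $X_{<n}$. The algebra $A/Y$ is
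then zero in homological degrees $1,\dots,n-1$, and \ref{ch:model}(b)
gives
\begin{equation}
\label{eq:bottom}
\HH_i(A/Y)=0\quad\text{for}\quad 0<i<n\,,
\qquad
\HH_n(A/Y)\cong k(X_n\smallsetminus Y)\,.
\end{equation}
\end{chunk}

The algebras $A/X_{<n}$ are familiar tools; see \cite[\S\S7,\,8]{Av}.
They are analogs of the connected covers used by F\'elix and Halperin
\cite{FH} in rational homotopy theory. We need the following
standard estimate, with internal degrees included.

\begin{lemma}
\label{lem:quotient}
If $Y\subseteq W$ are closed subsets of $X$, then one has
\[
\HH(A/W)\preccurlyeq
\HH(A/Y)\otimes_kk\langle x'\mid x\in W\smallsetminus Y\rangle\,.
\]
\end{lemma}

\begin{proof}
Adjoin the elements of $W\smallsetminus Y$ to $Y$ one at a time, in order
of non-decreasing homological degree. The sets obtained on the way are
closed, and only finitely many steps affect the homology in any given
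degree. We may therefore assume $W=Y\sqcup\{x\}$. Set $B=A/Y$, $C=A/W$,
$n=|x|$, and $d=\deg(x)$. Since $\dd(x)$ involves only variables from $Y$,
the element $x$ is a cycle of $B$.

If $n$ is even, then multiplication by $x$ gives an exact sequence of
complexes $0\to B\to B\to C\to0$, where the first term is shifted by
$(n,d)$. It yields exact sequences
\[
\HH_i(B)_j\to\HH_i(C)_j\to\HH_{i-n-1}(B)_{j-d}\,.
\]
As $k\langle x'\rangle=k\oplus kx'$, the assertion follows.

If $n$ is odd, then $xB$ is isomorphic to a shift of $C$, so there are
exact sequences
\[
\HH_i(B)_j\to\HH_i(C)_j\to\HH_{i-n-1}(C)_{j-d}\,.
\]
By induction on $i$, the rank of $\HH_i(C)_j$ is at most
$\sum_{m\ge0}\rank_k\HH_{i-m(n+1)}(B)_{j-md}$. This is the assertion,
because $x'$ is now a divided powers variable.
\end{proof}

An odd variable occurs at most once in a monomial, so its slope has no
evident bearing on $t_i$ for large $i$. The next result removes this
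difficulty. The idea of producing a new variable from a power that is a
boundary is taken from \cite{AP}.

\begin{proposition}
\label{prop:even}
For each $z\in Z$ there is an even variable in $Z$ whose slope is at
least that of $z$.
\end{proposition}

\begin{proof}
If $z$ is in $Z_1$, then any variable in $Z_2$ will do. Otherwise,
replace $z$ by a variable of largest slope in $Z_2\cup\dots\cup Z_{|z|}$,
and let $\tau$ be that slope. We may assume that $z$ is odd, so that
$z=x'$ with $x\in X_n$ and $n$ even. Set $B=A/X_{<n}$.

The variables in $Z_2\cup\dots\cup Z_n$ have $e_\tau\le0$, so Lemma
\ref{lem:quotient} and \ref{ch:model}(a) give
\[
e_\tau(\HH(B))\le e_\tau(\HH(A))<\infty\,.
\]
On the other hand, $x$ is a cycle of $B$, and $e_\tau(x)=\tau>0$ by
\eqref{eq:prime}. Hence all high powers of $x$ are boundaries.

It follows that some power $x^m$ has a non-zero coefficient in $\dd(y)$
for some variable $y$ of $B$. Indeed, if this were not so, then sending
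all other variables to zero would define a morphism of DG algebras
$B\to(k[x],0)$, and no power of $x$ would be a boundary. One has $m\ge2$
by \ref{ch:model}(b), and also $|y|=mn+1$ and $\deg(y)=m\deg(x)$. Thus $y'$
is even, and its slope is
\[
\frac{m\deg(x)}{mn+2}\ge\frac{m\deg(x)}{mn+m}=\tau\,.
\qedhere
\]
\end{proof}

\section{Regularity of syzygy modules}
\label{sec:reg}

Here we show that the maximal shifts are subadditive up to a constant.
Together with Proposition \ref{prop:even}, this confines them to a strip.

\begin{theorem}
\label{thm:strip}
For all non-negative integers $a$ and $b$ there are inequalities
\[
t_{a+b+1}\le t_a+t_b+r
\quad\text{and}\quad
\sigma\cdot(a+1)-r\le t_a\le\sigma\cdot a\,.
\]
In particular, one has $1\le\sigma\le r$.
\end{theorem}

The following consequences are immediate. The case $\tau=1$ of the first
one recovers the theorem of Avramov and Peeva quoted in the introduction.

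\begin{corollary}
\label{cor:AP}
Let $\tau$ and $C$ be real numbers.
\begin{enumerate}[\rm(1)]
\item
If $t_i\le\tau i+C$ for infinitely many $i$, then $t_i\le\tau i$ for all $i$.
\item
If $t_a>a$ for some $a$, then $t_i-i\ge(i+1)/a+1-r$ for all $i$.
\qed
\end{enumerate}
\end{corollary}

The proof of the theorem uses an estimate that goes back, in essence, to
\cite{AE} and \cite{AP}.

\begin{chunk}
\label{ch:AE}
Every finitely generated graded $R$-module $M$ satisfies
\begin{equation}
\label{eq:AE}
t_b^R(M)\le\reg_SM+t_b\quad\text{for all}\quad b\ge0\,.
\end{equation}

Indeed, let $F^{(n)}$ be the $K$-submodule of $F$ generated by the
monomials in $Z_{\ge2}$ of homological degree at most $n$. It is a
subcomplex, and $F^{(n)}/F^{(n-1)}$ is a direct sum of shifts of $K$,
one for each such monomial of degree $n$. Since $\HH(M\otimes_RK)$ is
isomorphic to $\Tor^S(M,k)$, this filtration gives
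\[
\Tor^R(M,k)\preccurlyeq\Tor^S(M,k)\otimes_kk\langle Z_{\ge2}\rangle\,.
\]
Hence $t_b^R(M)\le\max_{0\le h\le b}\{\reg_SM+h+t_{b-h}\}$, and
$h+t_{b-h}\le t_b$ holds by \eqref{eq:increase}.
\end{chunk}

\begin{proof}[Proof of Theorem \emph{\ref{thm:strip}}]
Let $\Omega_a$ be the $a$th syzygy module of $k$ over $R$. One has
$\reg_SF_a=t_a+r$, so the exact sequence
$0\to\Omega_{a+1}\to F_a\to\Omega_a\to0$ gives
\[
\reg_S\Omega_{a+1}\le\max\{t_a+r\,,\,\reg_S\Omega_a+1\}\,.
\]
As $\reg_S\Omega_0=0$ and $r\ge1$, induction on $a$ and
\eqref{eq:increase} yield $\reg_S\Omega_{a+1}\le t_a+r$. From
\eqref{eq:AE} we now obtain
\[
t_{a+b+1}=t_b^R(\Omega_{a+1})\le t_a+r+t_b\,.
\]

Iterating this inequality, one gets $t_{p(a+1)}\le p(t_a+r)$ for all
$p\ge1$. If $z$ is an even variable and $p=|z|$, then \eqref{eq:even}
gives $t_{p(a+1)}\ge(a+1)\deg(z)$. The slope of $z$ is thus at most
$(t_a+r)/(a+1)$. By Proposition \ref{prop:even} this bound holds for
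every variable, and hence for $\sigma$. The case $a=0$ reads
$\sigma\le r$. The inequalities $t_a\le\sigma a$ and $1\le\sigma$ hold
by the definition of $\sigma$.
\end{proof}

\section{Variables of almost maximal slope}
\label{sec:descent}

The definition of $\sigma$ says only that $t_i/i$ comes close to $\sigma$.
In this section we prove that $t_i$ itself comes close to $\sigma i$,
and that it does so within a controlled number of steps.

\begin{theorem}
\label{thm:descent}
Let $\eta$ be a real number with $0<\eta\le\sigma-1$, and $l$ a positive
integer with $l\eta\ge2(r-1)$. There is then an integer $i$ satisfying
\[
2\le i\le l\cdot l!
\quad\text{and}\quad
t_i>\sigma i-\eta\,.
\]
\end{theorem}

We first draw the consequences for Backelin's rate.

\begin{corollary}
\label{cor:rate}
If $a$ is a positive integer with $\sigma\ge1+1/a$, then $\sigma<\Rate R$,
and $\Rate R=(t_i-1)/(i-1)$ holds for some $i$ with $2\le i\le(4ra)!$.
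\end{corollary}

\begin{proof}
One has $r\ge\sigma>1$. Theorem \ref{thm:descent}, applied with
$\eta=(\sigma-1)/2$ and $l=4(r-1)a$, gives an integer $h$ with
$2\le h\le l\cdot l!$ and
\[
\frac{t_h-1}{h-1}>\frac{\sigma h-\eta-1}{h-1}
=\sigma+\frac{\sigma-1}{2(h-1)}\,.
\]
In particular, $\sigma<\Rate R$. For every $i\ge2$ the inequality
$t_i\le\sigma i$ yields
\begin{equation}
\label{eq:tail}
\frac{t_i-1}{i-1}\le\sigma+\frac{\sigma-1}{i-1}\,.
\end{equation}
Thus $(t_i-1)/(i-1)<(t_h-1)/(h-1)$ holds for $i\ge2h-1$, so the supremum
defining $\Rate R$ is attained at some $i<2h$. Finally,
$2h\le(l+2)!\le(4ra)!$.
\end{proof}

\begin{corollary}
\label{cor:discrete}
Fix an integer $r_0$ and a real number $\varepsilon>0$. As $k$ ranges
over all fields and $R$ over all algebras with $\reg_SR\le r_0$, the
number $\Rate R$ takes only finitely many values in
$[1+\varepsilon,\infty)$.
\end{corollary}

\begin{proof}
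Formula \eqref{eq:tail} gives $\Rate R\le2\sigma-1\le2r_0-1$. Choose an
integer $a\ge2/\varepsilon$. If $\Rate R\ge1+\varepsilon$, then
$\sigma\ge1+1/a$, so $\Rate R$ is a fraction with denominator less than
$(4r_0a)!$.
\end{proof}

There is also a test that detects when the rate has been reached.

\begin{corollary}
\label{cor:test}
For $n\ge2$ set $c_n=\max_{2\le i\le n}\{(t_i-1)/(i-1)\}$. One has
\[
c_n\le\Rate R\le\max\left\{c_n\,,\,\frac{t_n+r-1}{n}\right\}\,.
\]
If $R$ is not Koszul, then the maximum on the right equals $c_n$ for all
$n\gg0$.
\end{corollary}

\begin{proof}
For $i>n$, formula \eqref{eq:tail} and Theorem \ref{thm:strip} give
\[
\frac{t_i-1}{i-1}\le\frac{\sigma\cdot(n+1)-1}{n}\le\frac{t_n+r-1}{n}\,.
\]
The last term tends to $\sigma$, while $c_n$ tends to $\Rate R$. If $R$
is not Koszul, then $\sigma<\Rate R$ by Corollary \ref{cor:rate}.
\end{proof}

\begin{chunk}
\begin{proof}[Proof of Theorem \emph{\ref{thm:descent}}]
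Set $N=l\cdot l!$, write $e$ for $e_\sigma$, and set $B^n=A/X_{<n}$, so
that $B^1=A$. For $1\le m\le n$, Lemma \ref{lem:quotient} reads
\begin{equation}
\label{eq:tower}
\HH(B^n)\preccurlyeq
\HH(B^m)\otimes_kk\langle Z_{m+1}\cup\dots\cup Z_n\rangle\,.
\end{equation}

Assume, by way of contradiction, that $t_i\le\sigma i-\eta$ holds for
$2\le i\le N$. It also holds for $i=1$, because $\eta\le\sigma-1$.
Thus we have
\begin{equation}
\label{eq:gap}
e(z)\le-\eta\quad\text{for all}\quad z\in Z_{\le N}\,.
\end{equation}
A monomial $\mu$ in $Z_{\le m}$ has at least $|\mu|/m$ factors, counted
with multiplicity, so
\begin{equation}
\label{eq:monomial}
e(\mu)\le-\eta|\mu|/m
\quad\text{if $\mu$ is a monomial in $Z_{\le m}$ and $1\le m\le N$}\,.
\end{equation}
By \ref{ch:model}(a) one has $e(\HH_h(A))\le r+h-\sigma h\le r-\eta h$
for all $h\ge0$. Compare $B^m$ with $B^1$ by means of \eqref{eq:tower},
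and use \eqref{eq:monomial}, to get
\begin{equation}
\label{eq:linear}
e(\HH_i(B^m))\le r-\eta i/m
\quad\text{for}\quad i\ge0\quad\text{and}\quad 1\le m\le N\,.
\end{equation}

By induction on $s$, for $1\le s\le l$, we prove the statement
\begin{equation}
\label{eq:claim}
e(\HH_i(B^n))\le r-s\eta
\quad\text{for}\quad i\ge1\quad\text{and}\quad s!\le n\le N\,.
\end{equation}
Note that \eqref{eq:claim}, along with \eqref{eq:bottom} and
\eqref{eq:prime}, implies
\begin{equation}
\label{eq:variables}
e(z)\le r-s\eta-\sigma
\quad\text{for all}\quad z\in Z\quad\text{with}\quad s!<|z|\le N\,.
\end{equation}

By \eqref{eq:bottom}, only indices $i\ge n$ need to be considered in
\eqref{eq:claim}. The case $s=1$ therefore follows from \eqref{eq:linear}.

Assume that \eqref{eq:claim} holds for some $s<l$. Set $m=s!$, take $n$
with $(s+1)m\le n\le N$, and suppose $\HH_i(B^n)_j\ne0$ for some $i\ge n$.
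By \eqref{eq:tower}, the pair $(i,j)$ is the bidegree of $u\otimes\mu$,
where $u$ is a non-zero bihomogeneous element of $\HH(B^m)$ and $\mu$ is a
monomial in $Z_{m+1}\cup\dots\cup Z_n$. We show that
$j-\sigma i=e(u)+e(\mu)$ is at most $r-(s+1)\eta$. There are three cases.

If $\mu=1$, then $|u|=i\ge(s+1)m$, and \eqref{eq:linear} gives
$e(u)\le r-(s+1)\eta$.

If $\mu\ne1$ and $|u|\ge1$, then $e(u)\le r-s\eta$ holds by the induction
hypothesis, and $e(\mu)\le-\eta$ holds by \eqref{eq:gap}.

If $\mu\ne1$ and $|u|=0$, then $u$ lies in $k$, so $e(u)=0$. Apply
\eqref{eq:variables} to one factor of $\mu$ and \eqref{eq:gap} to the
others. This gives $e(\mu)\le r-s\eta-\sigma$, which suffices because
$\sigma>\eta$.

The induction is complete. Now choose a monomial $\mu$ in $Z$ of bidegree
$(N,t_N)$. Theorem \ref{thm:strip} and the inequality $\sigma>1$ give
\[
e(\mu)=t_N-\sigma N\ge\sigma-r>1-r\,.
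\]
If some factor $z$ of $\mu$ has $|z|>l!$, then \eqref{eq:gap} and
\eqref{eq:variables}, with $s=l$, yield
\[
e(\mu)\le e(z)\le r-l\eta-\sigma\le 2-r-\sigma<1-r\,.
\]
If not, then $\mu$ is a monomial in $Z_{\le l!}$, and \eqref{eq:monomial}
yields
\[
e(\mu)\le-l\eta\le2(1-r)\le1-r\,.
\]
In both cases we have reached a contradiction.
\end{proof}
\end{chunk}

\section{Rational slopes}
\label{sec:rational}

When $\sigma$ is rational the numbers $\sigma i-t_i$ lie in a discrete
set, and Theorem \ref{thm:descent} gives an equality.

\begin{proposition}
\label{prop:equivalent}
The following conditions are equivalent.
\begin{enumerate}[\quad\rm(i)]
\item
$\sigma$ is rational.
\item
$t_p=\sigma p$ for some $p\ge1$.
\item
Some even variable in $Z$ has slope $\sigma$.
\item
There exists $p\ge1$ such that $t_{i+p}=t_i+t_p$ holds for all $i\gg0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i)$\implies$(ii).
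If $\sigma=1$, take $p=1$. Otherwise, choose a positive integer $q$ with
$q\sigma\in\BZ$, and note that $1/q\le\sigma-1$. Theorem
\ref{thm:descent}, with $\eta=1/q$, gives $p\ge2$ such that the integer
$q(\sigma p-t_p)$ lies in $[0,1)$.

(ii)$\implies$(iii).
Some monomial $\mu\ne1$ has $e_\sigma(\mu)=0$. Every variable has
$e_\sigma\le0$, so each factor of $\mu$ has slope $\sigma$. Now apply
Proposition \ref{prop:even}.

(iii)$\implies$(iv).
Let $z$ be such a variable and set $p=|z|$, so that
$t_p=\deg(z)=\sigma p$. The numbers $d_i=p(\sigma i-t_i)$ are non-negative
integers, and \eqref{eq:even} gives $d_{i+p}\le d_i$. Hence $d_{i+p}=d_i$
holds for all $i\gg0$, and this is the desired equality.

(iv)$\implies$(i).
Theorem \ref{thm:strip} gives $\sigma=\lim_{i\to\infty}t_i/i=t_p/p$.
\end{proof}

We verify these conditions in two situations. The graded Poincar\'e
series of $k$ is
\[
P(u,v)=\sum_{i,j}\rank_k\Tor_i^R(k,k)_j\,u^iv^j\,.
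\]

\begin{proposition}
\label{prop:series}
If $P(u,v)$ is a rational function, then $\sigma$ is rational.
\end{proposition}

\begin{proof}
Write $gP=f$ with polynomials $f$ and $g\ne0$, and assign to $u^iv^j$ the
excess $j-\sigma i$. Assume that $\sigma$ is irrational, so that distinct
monomials have distinct excesses. Dividing by the term of $g$ of largest
excess, we get $P=f_1+g_1P$ with $f_1,g_1\in\BQ[u^{\pm1},v^{\pm1}]$,
where all terms of $g_1$ have negative excess. For each $n\ge1$ one then has
\[
P=f_1\cdot(1+g_1+\dots+g_1^{n-1})+g_1^nP\,.
\]
No term of $P$ has positive excess, so for large $n$ all terms of
$g_1^nP$ have excess less than $-r$. Thus $P$ has only finitely many terms
of excess at least $-r$. However, by Theorem \ref{thm:strip} it has such a
term $u^iv^{t_i}$ for every $i$.
\end{proof}

This applies to algebras defined by monomials, see \cite{Ba1}, and to
images of arbitrary graded complete intersections under Golod
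homomorphisms, see \cite{AKM}. The next result covers all algebras with
$R_4=0$. By Anick \cite{An}, their Poincar\'e series need not be rational.

\begin{proposition}
\label{prop:three}
If $r\le3$, then $\sigma$ is rational.
\end{proposition}

\begin{proof}
Each $x\in X$ has $e_1(x)\ge1$, by \eqref{eq:prime}, and the differential
of $A$ raises $e_1$ by one. In view of \ref{ch:model}(b), the set
$Y=\{x\in X\mid e_1(x)=1\}$ is closed. As $e_1(y')=0$ for $y\in Y$, Lemma
\ref{lem:quotient} gives $e_1(\HH(A/Y))\le r\le3$. In $A/Y$, every product
of two or more variables has $e_1\ge4$. Therefore, each non-zero
bihomogeneous class of positive homological degree in $\HH(A/Y)$ has the
bidegree of some $x\in X$ with $e_1(x)\le3$.

Variables $x$ with $e_1(x)\le3$ exist, since those in $X_1$ qualify. The
corresponding variables $x'$ have slopes $1+(e_1(x)-1)/(|x|+1)$, and
among these rational numbers there is a largest one, say $\tau$. The
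preceding paragraph and \eqref{eq:prime} give
\[
e_\tau(\HH(A/Y))\le\tau\,.
\]

We prove $e_\tau(x')\le0$ for all $x\in X$, by induction on $n=|x|$. This
is clear for $x\in Y$. For $x\notin Y$, set $W=Y\cup X_{<n}$. Formula
\eqref{eq:bottom} gives the first inequality below, while Lemma
\ref{lem:quotient} and the induction hypothesis give the second one:
\[
e_\tau(x)\le e_\tau(\HH(A/W))\le e_\tau(\HH(A/Y))\le\tau\,.
\]
By \eqref{eq:prime}, this means $e_\tau(x')\le0$. We conclude that
$\sigma=\tau$.
\end{proof}

\section{Asymptotic behavior}
\label{sec:main}

It remains to collect the results and to discuss how sharp they are.

\begin{chunk}
\begin{proof}[Proof of Main Theorem]
(1) This is contained in Theorem \ref{thm:strip}.

(2) If $\sigma$ is rational, then Proposition \ref{prop:equivalent} gives
an even variable $z$ of slope $\sigma$, and \eqref{eq:even} shows that
$t_i=\sigma i$ whenever $|z|$ divides $i$. If $\sigma$ is irrational, then
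the numbers $\sigma i-t_i$ with $i\ge1$ are positive, and their infimum is
$0$ by Theorem \ref{thm:descent}. Their lower limit is then $0$ as well.

(3) If $R$ is Koszul, then $\Rate R=1$. If $t_a>a$, then $\sigma\ge1+1/a$,
so Corollary \ref{cor:rate} applies.

(4) Combine Propositions \ref{prop:equivalent}, \ref{prop:series}, and
\ref{prop:three}.
\end{proof}
\end{chunk}

Both bounds in part (1) can be reached infinitely often.

\begin{example}
For $R=k[x]/(x^d)$ with $d\ge2$ one has $r=d-1$ and $\sigma=d/2$, and
\[
t_{2m}=md=\sigma\cdot2m
\quad\text{and}\quad
t_{2m+1}=md+1=\sigma\cdot(2m+2)-r\,.
\]
\end{example}

The bound in part (3) cannot be made to depend on $r$ alone, and
Corollary \ref{cor:discrete} fails for $\varepsilon=0$.

\begin{example}
In characteristic zero, Roos \cite{Ro} constructs for each $b\ge2$ an
algebra $R$ with Hilbert series $1+6v+8v^2$ and
\[
P(u,v)=\frac1{1-6uv+8u^2v^2-u^{b+1}v^{b+2}-u^{b+2}v^{b+2}}\,;
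\]
see also \cite[\S4]{ACI}. It has $r=2$, $t_i=i$ for $i\le b$, and
$t_{b+1}=b+2$. Theorem \ref{thm:strip} with $a=b$ and Corollary
\ref{cor:test} with $n=b$ give
\[
\sigma=1+\frac1{b+1}
\quad\text{and}\quad
\Rate R=1+\frac1b\,.
\]
Both are first attained at $i=b+1$. These values also follow from
\cite[\S3]{LSV}.
\end{example}

The proof of Theorem \ref{thm:descent} needs a positive lower bound on
the numbers $-e_\sigma(z)$. It therefore does not exclude an irrational
slope, approached by a sequence of variables whose excesses tend to $0$.
We know of no algebra where this happens.

\begin{question}
\label{q:rational}
Is $\slope_Rk$ rational for every standard graded commutative algebra $R$?
\end{question}

The factorial in part (3) arises because the homological degree is
multiplied at each step of the induction. In the examples above the rate
is attained at the first non-linear step.

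\begin{question}
If $t_a>a$, is $\Rate R$ attained at a step bounded by a polynomial in
$a$ and $\reg_SR$?
\end{question}

\begin{thebibliography}{99}

\bibitem{An}
D.~Anick,
\emph{A counterexample to a conjecture of Serre},
Ann. of Math. (2) \textbf{115} (1982), 1--33.

\bibitem{Av}
L.~L.~Avramov,
\emph{Infinite free resolutions},
Six lectures on commutative algebra (Bellaterra, 1996),
Progr. Math. \textbf{166}, Birkh\"auser, Basel, 1998, 1--118.

\bibitem{ACI}
L.~L.~Avramov, A.~Conca, S.~B.~Iyengar,
\emph{Free resolutions over commutative Koszul algebras},
Math. Res. Lett. \textbf{17} (2010), 197--210.

\bibitem{AE}
L.~L.~Avramov, D.~Eisenbud,
\emph{Regularity of modules over a Koszul algebra},
J. Algebra \textbf{153} (1992), 85--90.

\bibitem{AKM}
L.~L.~Avramov, A.~R.~Kustin, M.~Miller,
\emph{Poincar\'e series of modules over local rings of small embedding
codepth or small linking number},
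J. Algebra \textbf{118} (1988), 162--204.

\bibitem{AP}
L.~L.~Avramov, I.~Peeva,
\emph{Finite regularity and Koszul algebras},
Amer. J. Math. \textbf{123} (2001), 275--281.

\bibitem{Ba1}
J.~Backelin,
\emph{Les anneaux locaux \`a relations monomiales ont des s\'eries de
Poincar\'e-Betti rationnelles},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{295} (1982), 607--610.

\bibitem{Ba2}
J.~Backelin,
\emph{On the rates of growth of the homologies of Veronese subrings},
Algebra, algebraic topology and their interactions (Stockholm, 1983),
Lecture Notes in Math. \textbf{1183}, Springer, Berlin, 1986, 79--100.

\bibitem{FH}
Y.~F\'elix, S.~Halperin,
\emph{Rational L.-S. category and its applications},
Trans. Amer. Math. Soc. \textbf{273} (1982), 1--37.

\bibitem{LSV}
D.~Limbu, L.~M.~\c{S}ega, A.~Vraciu,
\emph{A study of maximal shifts in the minimal graded free resolution of
the residue field},
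preprint (2026), arXiv:2606.07456.

\bibitem{Ro}
J.-E.~Roos,
\emph{Commutative non-Koszul algebras having a linear resolution of
arbitrarily high order. Applications to torsion in loop space homology},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{316} (1993), 1123--1128.

\end{thebibliography}

\end{document}
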